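\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Generic lines of $PG(3,q)$ and self-adjoint matrices]
{On the $PGL_2(q)$-orbits of generic lines of $PG(3,q)$ and
self-adjoint matrices in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaipa and Pradhan showed that, in characteristic $3$, the lines of $PG(3,q)$
which are generic with respect to a twisted cubic fall into $2q-3$ orbits of
$PGL_2(q)$, and they found the size and the $\jmath$-invariant of every orbit.
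We give a short proof of their theorem by linear algebra. The B\'ezout matrix
turns a generic line with invariant $r$ into a self-adjoint $3\times 3$ matrix
with characteristic polynomial $T^3-T^2+r^{-1}$. The stabilizer of such a
matrix and the set of orbits of such matrices are then the kernel and the
cokernel of squaring on one finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $q$ be a power of $3$, let $F=\bF_q$, and let $(y_0,y_1,y_2,y_3)$ be
homogeneous coordinates on $PG(3,q)$. The \emph{twisted cubic} $C$ is the curve
parametrized by
\[ \nu(t)=(1,t,t^2,t^3), \qquad \nu(\infty)=(0,0,0,1). \]
Fractional linear substitutions of $t$ are induced by projectivities of
$PG(3,q)$, and this gives an action of $G=PGL_2(q)$ on the space. The
\emph{osculating plane} of $C$ at $\nu(t)$ is $y_3=t^3y_0$, and the one at
$\nu(\infty)$ is $y_0=0$.

A line of $PG(3,q)$ is called \emph{generic} if no osculating plane contains it
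and it misses $C$, even over the algebraic closure $\overline F$. (Thus
imaginary chords are not generic.) These lines make up the class $\mO_6$ of
\cite[Chapter 21]{Hirschfeld3}.

\begin{prob}\label{mainproblem}
Find the number and the sizes of the $G$-orbits on $\mO_6$.
\end{prob}

For the orbits on the other classes of lines, see \cite{BPS,DMP}. The analogue
of Problem \ref{mainproblem} was settled by Ceria and Pavese \cite{CP} for even
$q$, and by Kaipa, Patanker and Pradhan \cite{KPP} in characteristic greater
than $3$. In characteristic $3$, Davydov, Marcugini and Pambianco predicted the
following answer.

\begin{conj}[{\cite[Conjecture 8.2]{DMP}}]\label{conj}
The class $\mO_6$ consists of $2q-3$ orbits: $q/3$ of size $|G|$, $q-1$ of size
$|G|/2$, and $(2q-6)/3$ of size $|G|/4$.
\end{conj}

The purpose of this note is to give a simpler proof of the main result of
\cite{KP}:

\begin{theorem*}[Kaipa and Pradhan]
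Conjecture \ref{conj} holds.
\end{theorem*}

We prove it in the refined form found in \cite{KP}, which is Theorem
\ref{thm_main} below. The argument of \cite{KP} classifies all binary quartic
forms with nonzero discriminant. It separates five factorization types, and
follows the action of Frobenius on cross-ratios of suitably ordered roots in
each of them. More recently Hou, Peng, Qiang and Zhao \cite{HPQZ} classified the
rational functions of degree three in odd characteristic, which amounts to
classifying the lines that miss $C$. They analyse value frequencies and
ramification points, and complete the list using a separate formula for the
number of classes.

Our proof needs no classification of quartics, no cross-ratios and no Galois
descent. It rests on one observation:

\medskip
\emph{The generic lines correspond, $G$-equivariantly, to the $3\times3$ matrices
that are symmetric about the antidiagonal and have characteristic polynomial
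$T^3-T^2+r^{-1}$ for some $r\in F^\times$.}
\medskip

\noindent The group acts on these matrices by conjugation, and the orbits can be
read off from the centralizer of a single matrix.

The tools themselves are known. The B\'ezout matrix and its covariance are
classical; see \cite{Chipalkatti,GKZ}. Proposition \ref{orbits} is an elementary
version of the analysis of self-adjoint operators by Bhargava and Gross
\cite[\S5, \S7.1]{BG}, and its key device, the product $P^*P$, is taken from
there. The related passage from a binary quartic to a pair of ternary quadratic
forms is used by Wood \cite{Wood}. The coordinates in \eqref{eq:line} and the
root count in Lemma \ref{roots} appear in \cite{KP}. What we add is the
correspondence above and its use for Problem \ref{mainproblem}. The only results
we quote without proof are three textbook facts, stated as (C1), (C2) and (B)
in \S\ref{two}. The incidence numbers and the lists of representatives in
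\cite{KP} are not treated here.

\subsection{Statement of results}\label{statement}
Since cubing is a bijection of $F$, the osculating planes are exactly the planes
through the \emph{axis} $\mA\colon y_0=y_3=0$. So $\mA$ is $G$-invariant, and a
line lies in no osculating plane if and only if it is skew to $\mA$. On such a
line $y_0$ and $y_3$ serve as coordinates. Hence the lines skew to $\mA$ are
\begin{equation}\label{eq:line}
 L\colon\quad y_1=z_1y_0+z_4y_3,\qquad y_2=z_0y_0+z_3y_3,
\end{equation}
with exactly one line for each $z=(z_0,z_1,z_3,z_4)\in F^4$. Put
\begin{equation}\label{eq:Delta}
 w=z_0z_4-z_1z_3,\qquad
 \Delta(L)=w^3+w^2+z_0z_4-z_0z_3^2-z_1^2z_4 .
\end{equation}
When $\Delta(L)\neq0$, the \emph{$\jmath$-invariant} of $L$ is
$\jmath(L)=1/\Delta(L)$. These are the discriminant and the $\jmath$-invariant
of the quartic $z_0X^4+z_1X^3Y+X^2Y^2+z_3XY^3+z_4Y^4$ that \cite{KP} attaches to
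$L$, but we use only the formula \eqref{eq:Delta}.

With $\Tr$ the trace from $F$ to $\bF_3$, split $F^\times$ into the sets
\begin{align*}
 J_1&=\{\rho^2:\rho\in F^\times,\ \Tr(1/\rho)\neq0\},\\
 J_2&=\{\text{non-squares of }F\},\\
 J_4&=\{\rho^2:\rho\in F^\times,\ \Tr(1/\rho)=0\}.
\end{align*}

\begin{thm}\label{thm_main}
The function $\jmath$ is defined on all generic lines and is constant on
$G$-orbits. For $i\in\{1,2,4\}$ and $r\in J_i$, the generic lines with
$\jmath$-invariant $r$ form exactly $i$ orbits, each of size $|G|/i$. The
stabilizers and the total numbers of orbits are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 r & \text{orbits for each } r & \text{size} & \text{stabilizer}
   & \text{orbits in all}\\ \hline
 r\in J_1 & 1 & |G|   & \text{trivial}         & q/3\\
 r\in J_2 & 2 & |G|/2 & \bZ/2\bZ               & q-1\\
 r\in J_4 & 4 & |G|/4 & \bZ/2\bZ\times\bZ/2\bZ & (2q-6)/3
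\end{array}
\]
\end{thm}

In \S\ref{two} we pass from lines to matrices, and in \S\ref{three} we find the
orbits of these matrices. Theorem \ref{thm_main} is deduced in \S\ref{four}.

\section{Geometric Setup}\label{two}

\subsection{The action of $G$ on a conic}
Let
\[
 e(t)=\begin{pmatrix}1\\t\\t^2\end{pmatrix},\qquad
 S=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Then $S^2=I$ and, as the characteristic is $3$,
\[ e(s)^\top S\,e(t)=s^2+st+t^2=(t-s)^2. \]
The \emph{adjoint} of a $3\times3$ matrix $P$ is $P^*=SP^\top S$, its reflection
in the antidiagonal. We have $(PQ)^*=Q^*P^*$. A matrix $M$ is
\emph{self-adjoint} if $M^*=M$, that is, if $SM$ is symmetric. We identify $F$
with the scalar matrices.

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(q)$,
write $g(t)=(at+b)/(ct+d)$, and define $R_g\in GL_3(q)$ by
$R_g\,e(t)=(ct+d)^2e(g(t))$. Squaring the identity
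\begin{equation}\label{eq:diff}
 (cs+d)(ct+d)\,\bigl(g(t)-g(s)\bigr)=\det(g)\,(t-s)
\end{equation}
gives $R_g^\top SR_g=\det(g)^2S$, or $R_g^*R_g=\det(g)^2$. So $R_g$ belongs to
the group
\[ \Gamma=\{P\in GL_3(q):P^*P\in F^\times\}. \]
We recall two standard facts \cite[Chapters 5 and 7]{Hirschfeld2}. They say that
all non-singular conics of $PG(2,q)$ are projectively equivalent, and that the
group of the conic $x^\top Sx=0$ is $PGL_2(q)$.
\begin{itemize}
\item[(C1)] Every invertible symmetric $3\times3$ matrix over $F$ is a scalar
multiple of $P^\top SP$ for some $P\in GL_3(q)$. Equivalently, every invertible
self-adjoint matrix is a scalar multiple of some $P^*P$.
\item[(C2)] The map $g\mapsto R_g$ induces an isomorphism
$G\to\Gamma/F^\times$.
\end{itemize}
Through (C2), the group $G$ acts on the self-adjoint matrices by conjugation.

\subsection{The matrix of a line}
We identify the linear form $\sum u_iy_i$ with the polynomial
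$u(t)=\sum_{i=0}^3 u_it^i$. The plane $u$ contains $\nu(t)$ exactly when $t$ is a
zero of $u$, where $\infty$ counts as a zero if $u_3=0$. The \emph{B\'ezout
matrix} $B(u,v)$ of two such polynomials is defined by
\begin{equation}\label{eq:bezout}
 \frac{u(s)v(t)-u(t)v(s)}{t-s}=e(s)^\top B(u,v)\,e(t).
\end{equation}
The numerator is $\sum_{i<j}\pi_{ij}(s^it^j-s^jt^i)$, where
$\pi_{ij}=u_iv_j-u_jv_i$. Therefore
\[
 B(u,v)=\begin{pmatrix}
 \pi_{01}&\pi_{02}&\pi_{03}\\
 \pi_{02}&\pi_{03}+\pi_{12}&\pi_{13}\\
 \pi_{03}&\pi_{13}&\pi_{23}
 \end{pmatrix}.
\]
Up to a nonzero scalar, this matrix depends only on the line $u=v=0$. Its
determinant is, up to sign, the resultant of $u$ and $v$ regarded as binary
cubics \cite[Chapter 12, \S1]{GKZ}. Thus:
\begin{itemize}
\item[(B)] $\det B(u,v)=0$ if and only if $u$ and $v$ have a common zero in
$\overline F\cup\{\infty\}$.
\end{itemize}

The line $L$ of \eqref{eq:line} is cut out by
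\[ u=z_1-t+z_4t^3,\qquad v=z_0-t^2+z_3t^3, \]
for which $(\pi_{01},\pi_{02},\pi_{03},\pi_{12},\pi_{13},\pi_{23})
=(z_0,-z_1,-w,1,-z_3,z_4)$. We attach to $L$ the self-adjoint matrix
\[
 M_L=S\,B(u,v)=N_z-wI,\qquad\text{where}\quad
 N_z=\begin{pmatrix}0&-z_3&z_4\\-z_1&1&-z_3\\z_0&-z_1&0\end{pmatrix}.
\]

\begin{prop}\label{correspondence}
A line $L$ skew to $\mA$ is generic if and only if $\Delta(L)\ne0$. For each
$r\in F^\times$, the map $L\mapsto M_L$ is a $G$-equivariant bijection from the
set of generic lines with $\jmath(L)=r$ onto the set of self-adjoint matrices
with characteristic polynomial
\[ \chi_r(T)=T^3-T^2+r^{-1}. \]
\end{prop}

\begin{proof}
Every self-adjoint matrix of trace $1$ can be written uniquely as
$N_z-\lambda I$ with $z\in F^4$ and $\lambda\in F$. Expanding the determinant in
characteristic $3$ gives
\[ \det(TI-N_z)=T^3-T^2-wT+z_0z_4-z_0z_3^2-z_1^2z_4. \]
Replace $T$ by $T+\lambda$. The coefficient of $T$ becomes $\lambda-w$, and for
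$\lambda=w$ the whole polynomial becomes $T^3-T^2+\Delta(L)$. So for each
$\delta\in F$, the self-adjoint matrices with characteristic polynomial
$T^3-T^2+\delta$ are exactly the $M_L$ with $\Delta(L)=\delta$, and $M_L$
determines $L$. Moreover $\det B(u,v)=-\det M_L=\Delta(L)$. By (B), the line $L$
is generic if and only if $\Delta(L)\neq0$.

It remains to check equivariance. The line $g^{-1}L$ is cut out by
$u^g=(ct+d)^3u(g(t))$ and $v^g=(ct+d)^3v(g(t))$. By \eqref{eq:diff} and
\eqref{eq:bezout} we have $B(u^g,v^g)=\det(g)\,R_g^\top B(u,v)R_g$, and so
\[ S\,B(u^g,v^g)=\det(g)\,R_g^*M_LR_g=\det(g)^3\,R_g^{-1}M_LR_g . \]
Hence $M_{g^{-1}L}$ is a scalar multiple of $R_g^{-1}M_LR_g$. Both matrices have
trace $1$, so they are equal. In particular $\Delta(g^{-1}L)=\Delta(L)$.
\end{proof}

\section{$G$-orbits of self-adjoint matrices}\label{three}

For an abelian group $H$, let $H[2]$ and $H^2$ be the kernel and the image of
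the squaring map.

\begin{prop}\label{orbits}
Let $M$ be a self-adjoint matrix whose characteristic polynomial $\chi$ is
squarefree. Put $K=F[M]\simeq F[T]/(\chi)$ and $H=K^\times/F^\times$.
\begin{enumerate}
\item The stabilizer of $M$ in $G$ is isomorphic to $H[2]$.
\item The $G$-orbits of self-adjoint matrices with characteristic polynomial
$\chi$ are in bijection with $H/H^2$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\chi$ is squarefree, every matrix with characteristic polynomial $\chi$ is
similar over $F$ to the companion matrix of $\chi$. So every such matrix has the
form $PMP^{-1}$ with $P\in GL_3(q)$, and the centralizer of $M$ is $K$. The
elements of $K$, being polynomials in $M$, are self-adjoint.

(1) An element $k\in K^\times$ lies in $\Gamma$ if and only if $k^*k=k^2$ is a
scalar. The stabilizer $(K^\times\cap\Gamma)/F^\times$ is therefore $H[2]$.

(2) The adjoint of $PMP^{-1}$ is $(P^*)^{-1}MP^*$. Hence $PMP^{-1}$ is
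self-adjoint if and only if $P^*P$ commutes with $M$, that is,
$P^*P\in K^\times$. Let $P$ and $Q$ both have this property. Then
\begin{align*}
 &PMP^{-1}\text{ and }QMQ^{-1}\text{ lie in the same orbit}\\
 &\qquad\iff Q(Pk)^{-1}\in\Gamma\quad\text{for some }k\in K^\times\\
 &\qquad\iff Q^*Q\in F^\times\,(Pk)^*(Pk)=F^\times k^2\,P^*P
   \quad\text{for some }k\in K^\times .
\end{align*}
So sending the orbit of $PMP^{-1}$ to the class of $P^*P$ gives a well-defined
injection into $H/H^2$. It is surjective, because by (C1) every element of
$K^\times$ is a scalar multiple of some $P^*P$.
\end{proof}

\section{$G$-orbits of generic lines of $PG(3,q)$}\label{four}

\begin{lem}\label{roots}
For $r\in J_i$, the polynomial $\chi_r$ is squarefree and has exactly $i-1$ roots
in $F$. Moreover $|J_1|=q/3$, $|J_2|=(q-1)/2$ and $|J_4|=(q-3)/6$.
\end{lem}

\begin{proof}
We have $\chi_r'(T)=T$ and $\chi_r(0)\ne0$, so $\chi_r$ is squarefree. Its roots
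are the reciprocals of the solutions of $x^3-rx=-r$.

If $r$ is a non-square, the additive map $x\mapsto x^3-rx$ of $F$ is injective,
hence bijective, and there is exactly one solution. If $r=\rho^2$, putting
$x=\rho y$ turns the equation into $y^3-y=-1/\rho$. The additive map
$y\mapsto y^3-y$ has kernel $\bF_3$. Its image lies in $\ker\Tr$, and equals it
because both sets have $q/3$ elements. So there are three solutions if
$\Tr(1/\rho)=0$, and none otherwise.

Finally, $F^\times$ has $2q/3$ elements of nonzero trace and $q/3-1$ elements of
trace zero, and $\rho\mapsto\rho^2$ is two-to-one. This gives the three sizes.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
The first assertion is contained in Proposition \ref{correspondence}. Fix
$r\in J_i$. There is a generic line with $\jmath$-invariant $r$, namely the one
with $z=(-r^{-1},0,1,0)$. Let $K=F[T]/(\chi_r)$ and $H=K^\times/F^\times$. By
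Propositions \ref{correspondence} and \ref{orbits}, every generic line with
invariant $r$ has stabilizer isomorphic to $H[2]$, and these lines form
$|H/H^2|$ orbits. Since $H$ is finite, $|H/H^2|=|H[2]|$. Lemma \ref{roots} tells
us how $\chi_r$ factors, and hence determines $H$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 i & K & H & H[2]\\ \hline
 1 & \bF_{q^3} & \text{of odd order } q^2+q+1 & \text{trivial}\\
 2 & F\times\bF_{q^2} & \bF_{q^2}^\times & \bZ/2\bZ\\
 4 & F\times F\times F & F^\times\times F^\times & \bZ/2\bZ\times\bZ/2\bZ
\end{array}
\]
In each row $|H[2]|=i$. So there are $i$ orbits with invariant $r$, each of size
$|G|/i$. Letting $r$ run over $J_i$ gives $i\,|J_i|$ orbits of that size, which is
$q/3$, $q-1$ and $(2q-6)/3$ for $i=1,2,4$ respectively. These numbers add up to
$2q-3$. This proves Theorem \ref{thm_main}, and with it Conjecture \ref{conj}.
\qed

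\end{document}
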